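\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Determining a birefringent medium]{An inverse boundary value problem of determining a birefringent medium for the nonlinear Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35Q61, 78A60}
\keywords{Anisotropic Maxwell equations, birefringence, partial data, second order linearization, Gaussian beam solutions}

\begin{document}
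\begin{abstract}
We study the time-dependent Maxwell equations with a quadratic nonlinearity in a birefringent medium. The permittivity and the permeability are smooth matrices that are nowhere proportional, so the wave speed depends on the polarization. We assume that the medium is biaxial and nonlinear on a dense set, and that its linear coefficients are known to infinite order on an arbitrary open part of the boundary. We prove that measurements on this part determine the permittivity tensor and the second order susceptibility when the permeability is known. Combined with the recently announced solution of the anisotropic Calder\'on problem, this determines all three tensors up to a single diffeomorphism. No non-trapping, convexity or smallness condition is imposed. The proof uses second order linearization and three Gaussian beams. Two of them enter the medium at different speeds and generate the third, which travels straight back.
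\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the Problem}
This article asks whether electromagnetic measurements on a small part of the boundary determine a birefringent medium, that is, a medium in which the two polarizations of light travel at different speeds.

The crystals used for frequency conversion are typically birefringent, because the difference of the two speeds makes phase matching possible. For inverse problems the same feature is an obstacle. The travel times are not those of a Riemannian metric. They are governed by Fresnel's quartic surface, which has conical singularities.

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary and outward unit normal $\nu$. Let $\Gamma\subset\partial\Omega$ be nonempty and open. A \emph{medium} consists of a permeability $\mu(x)$ and a constitutive law $D(x,E)=\partial_Ew(x,E)$. Here $w$ is smooth for $x\in\overline\Omega$ and small $E\in\R^3$, and
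\[
w(x,E)=\tfrac12\,\ve(x)E\cdot E+\tfrac16\,\chi(x)[E,E,E]+O(|E|^4).
\]
The permittivity $\ve$ and the permeability $\mu$ are smooth, real, symmetric and positive definite matrices on $\overline\Omega$. The second order susceptibility $\chi$ is a symmetric trilinear form. We consider
\begin{equation}\label{max}
\left\{\begin{aligned}
&\partial_tD(x,E)-\curl H=0,\quad \mu\,\partial_tH+\curl E=0&&\text{in }(0,T)\times\Omega,\\
&\nu\times E=f&&\text{on }(0,T)\times\partial\Omega,\\
&E=H=0&&\text{at }t=0,
\end{aligned}\right.
\end{equation}
where $f\in C_c^\infty((0,\infty)\times\Gamma)$ is tangential. The \emph{admittance map} is
\[
\Lambda:f\mapsto \nu\times H|_{(0,T)\times\Gamma}.
\]
It is defined for small $f$, see Section \ref{s2}. For two media we write $\Lambda_1=\Lambda_2$ if, for every $T$ and every $f$, we have $\Lambda_1(\delta f)=\Lambda_2(\delta f)$ for all sufficiently small $\delta$.

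An orientation preserving diffeomorphism $\Psi$ of $\overline\Omega$ acts on media by
\begin{equation}\label{push}
(\Psi_*\ve)(\Psi(x))=\frac{\Psi'\ve\,\Psi'^{T}}{\det\Psi'}(x),\qquad
(\Psi_*w)(\Psi(x),E)=\frac{w(x,\Psi'(x)^TE)}{\det\Psi'(x)}.
\end{equation}
The rule for $\mu$ is the same as that for $\ve$, and $\Psi_*\chi$ is read off from $\Psi_*w$. If $\Psi$ is the identity on $\Gamma$, then $\Lambda$ does not change. This leads to two questions.
\begin{itemize}
\item If $\mu$ is known, as it is in optics, does $\Lambda$ determine the tensors $\ve$ and $\chi$?
\item In general, does $\Lambda$ determine $(\ve,\mu,\chi)$ up to the action \eqref{push}?
\end{itemize}

\subsection{Main Results}
A medium is \emph{birefringent} at $x$ if $\ve(x)^{-1}\mu(x)$ is not a multiple of the identity. It is \emph{biaxial} at $x$ if this matrix has three distinct eigenvalues.

\medskip
\noindent\textbf{Material Assumption.} The medium is birefringent at every point of $\Omega\cup\Gamma$, and the biaxial points at which $\chi\neq0$ are dense in $\Omega$.
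\medskip

The assumption holds for generic smooth coefficients, since birefringence fails only in codimension five and biaxiality only in codimension two. It places no restriction on the rays. They may be trapped, have conjugate points or run into the conical singularities. We impose it on only one of the two media being compared.

\begin{theorem}\label{thm1}
Let two media be given, the first of which satisfies the Material Assumption. Assume that $\ve_1-\ve_2$ and $\mu_1-\mu_2$ vanish to infinite order on $\Gamma$, and that $\Lambda_1=\Lambda_2$. If $\mu_1=\mu_2$ in $\Omega$, or if $\ve_1=\ve_2$ in $\Omega$, then
\[
\ve_1=\ve_2,\qquad \mu_1=\mu_2,\qquad \chi_1=\chi_2\qquad\text{in }\Omega.
\]
\end{theorem}

In particular, for nonmagnetic media ($\mu=I$) the six components of $\ve$ and the ten components of $\chi$ are determined without any gauge.

The second result treats the case where both linear coefficients are unknown. It uses the main theorem of the preprint \cite{OAI}, stated below as Theorem \ref{cald}. Theorem \ref{thm1} does not depend on that preprint.

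\begin{theorem}\label{thm2}
Let $\partial\Omega$ be connected, and let two media be given, the first of which satisfies the Material Assumption. Assume that $\ve_1-\ve_2$ and $\mu_1-\mu_2$ vanish to infinite order on $\Gamma$, and that $\Lambda_1=\Lambda_2$. Then there is a diffeomorphism $\Psi$ of $\overline\Omega$, equal to the identity on $\Gamma$, such that
\[
\ve_2=\Psi_*\ve_1,\qquad\mu_2=\Psi_*\mu_1,\qquad\chi_2=\Psi_*\chi_1 .
\]
\end{theorem}

\subsection{Previous Literature and Related Works}
For the linear Maxwell equations with scalar coefficients, uniqueness at a fixed frequency was proved by Ola, P\"aiv\"arinta and Somersalo \cite{OPS}. Kurylev, Lassas and Somersalo \cite{KLS} treated anisotropic media in the time domain. Kenig, Salo and Uhlmann \cite{KSU} treated them at a fixed frequency on admissible manifolds. Both works assume that $\mu$ is a scalar multiple of $\ve$, which excludes birefringence. Boundary determination without this restriction is studied in \cite{HT}.

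The smooth anisotropic Calder\'on problem was recently announced to be solved \cite{OAI}. Applied to the static limit of \eqref{max}, that result determines $\ve$ up to a diffeomorphism. It does not locate $\ve$ relative to $\mu$, so an infinite-dimensional ambiguity remains even when $\mu=I$. Theorem \ref{thm1} removes this ambiguity.

The use of nonlinear wave interaction to recover an unknown geometry goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. For the time-harmonic Maxwell equations with scalar linear coefficients, Assylbekov and Zhou recovered Kerr-type and second harmonic nonlinearities \cite{AZ1,AZ2}. Resonances between waves of two different speeds were used in isotropic elasticity by de Hoop, Uhlmann and Wang \cite{dHUW}. Uhlmann and Zhai \cite{UZ} have recently recovered the two isotropic elastic speeds from such resonances. They use data on the whole boundary and assume that the speeds are non-trapping and that the boundary is convex. Theirs is the closest earlier result in method.

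Our starting point is the work of Qiu, Xu, Ye and Zhou on the Jordan--Moore--Gibson--Thompson equation \cite{QXYZ}. They insert into the identity of second order linearization three Gaussian beams that follow one ray with frequencies in the ratio $1:1:-2$. These beams overlap along the whole ray. The outcome is a weighted ray transform in a known geometry, which is inverted under a foliation condition. Related transforms appear in \cite{FO}.

We also use three beams with parallel wave vectors. Their weights are
\[
(1+\kappa):(1-\kappa):-2,
\]
where $\kappa<1$ is the ratio of the slow to the fast phase speed, and one beam is reversed in time. In optics this is the backward wave interaction proposed by Harris \cite{Ha}. The beams now overlap at a single point. Moreover, all three can be emitted or received on the same side of that point. Only very short rays are therefore needed, and we can recover the unknown Fresnel surface layer by layer. Between layers the sources are moved inward by a standard unique continuation argument. To our knowledge, this gives the first global uniqueness theorem for smooth birefringent media.

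Section \ref{s2} treats the forward problem and its linearizations. Section \ref{s3} contains two algebraic lemmas on plane waves. Section \ref{s4} constructs the Gaussian beams and computes their interaction. The main theorems are proved in Section \ref{s5}, and Section \ref{s6} lists what remains open.

\section{Local Well-Posedness and Second Order Linearization}\label{s2}
\subsection{The forward problem}
Write $U=(E,H)$ and $A=\operatorname{diag}(\ve,\mu)$. Define the symmetric $6\times6$ matrix $M(\xi)$ by $M(\xi)(e,h)=(-\xi\times h,\ \xi\times e)$. The linear Maxwell operator is
\[
LU=A\partial_tU+M(\nabla)U=(\ve\partial_tE-\curl H,\ \mu\partial_tH+\curl E).
\]
The time reversal $\mathcal R(E,H)(t)=(E,-H)(-t)$ satisfies $L\mathcal R=-\mathcal RL$.

We use the following standard fact on any smooth bounded domain. If $F$ and $f$ are smooth and vanish for $t\le0$, then the problem $LU=F$, $\nu\times E=f$ has a unique solution vanishing for $t\le 0$. This solution is smooth, and for each $k$ there are $C$ and $l$ such that
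\begin{equation}\label{lin}
\|U\|_{C^k}\le C(1+T)^l\big(\|F\|_{C^l}+\|f\|_{C^l}\big),
\end{equation}
with all norms taken over $0\le t\le T$. Indeed, $A^{-1}M(\nabla)$ with the condition $\nu\times E=0$ is skew-adjoint in $L^2(A\,dx)$. After lifting $f$, this bounds all time derivatives of $U$. The equation then controls $\curl E$, $\curl H$, $\dv(\ve E)$, $\dv(\mu H)$ and $\nu\cdot\mu H$, and the div-curl estimate bounds the spatial derivatives. For $f=0$, Duhamel's formula also solves the problem for sources that are only $L^2$ in $x$.

For the nonlinear problem we apply the local existence and continuous dependence theorem of Spitz \cite{Sp} at the zero solution.

\begin{proposition}\label{wp}
Fix $T>0$, an integer $m\ge3$, and $f$ as in \eqref{max}. For small $\delta$, problem \eqref{max} with boundary value $\delta f$ has a unique solution $U_\delta$ in $\bigcap_{k\le m}C^k([0,T];H^{m-k}(\Omega))$, and its norm in this space is $O(\delta)$.
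\end{proposition}

\subsection{Second Order Linearization}
Take $m$ large and treat the nonlinear part of $\partial_tD$ as a source in \eqref{lin}. This gives $U_\delta=\delta U'+\frac12\delta^2U''+O(\delta^3)$ uniformly on $[0,T]\times\overline\Omega$. We use only these two Taylor coefficients.

The first one shows that $\Lambda$ determines the admittance map of the linear equation. Let $U_1,U_2$ solve $LU_n=0$, $\nu\times E_n=f_n$, and vanish for $t\le0$. Polarizing the second coefficient shows that $\Lambda$ determines $\nu\times H_{12}$ on $\Gamma$, where
\[
LU_{12}=-\big(\partial_t\,\chi[E_1,E_2,\cdot\,],\,0\big),\qquad \nu\times E_{12}=0,\qquad U_{12}|_{t\le0}=0 .
\]
Let $U_0$ solve $LU_0=0$ and vanish for $t\ge T$, with $\nu\times E_0=f_0$ supported in $\Gamma$. We integrate $\partial_t(AU_{12}\cdot U_0)$ over $(0,T)\times\Omega$ and use $\dv(H\times E)=\curl H\cdot E-H\cdot\curl E$. The result is
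\begin{equation}\label{id}
\int_0^T\!\!\int_\Gamma(\nu\times H_{12})\cdot(f_0\times\nu)\,dS\,dt=-\int_0^T\!\!\int_\Omega\chi[E_1,E_2,\partial_tE_0]\,dx\,dt .
\end{equation}
Thus $\Lambda$ determines the right side as a function of $f_0,f_1,f_2$. The equations are invariant under time translation, so the initial time plays no role. All identities extend multilinearly to complex fields.

\subsection{Moving the sources inward}
In this subsection and in Subsections \ref{launch} and \ref{inter}, we consider two media with $\Lambda_1=\Lambda_2$ whose linear coefficients agree to infinite order on $\Gamma$.

Push a small part of $\Gamma$ outward to obtain a smooth domain $\wt\Omega\supset\Omega$. We do this so that $W_0=\wt\Omega\setminus\overline\Omega$ is nonempty and connected, and so that the closure of $\partial\Omega\setminus\partial\wt\Omega$ lies in $\Gamma$. Extend $\ve_1,\mu_1$ smoothly to the closure of $\wt\Omega$ as positive definite matrices. Extend $\ve_2,\mu_2$ by the same values on $W_0$. These extensions are also smooth.

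Let $G_j^+F$ and $G_j^-F$ be the solutions of $L_jU=F$ in $\R\times\wt\Omega$, with $\nu\times E=0$ on $\partial\wt\Omega$, that vanish for $t\ll0$ and for $t\gg0$, respectively. Then
\begin{equation}\label{dual}
G_j^-=-\mathcal RG_j^+\mathcal R,\qquad \int G_j^+F\cdot F'\,dx\,dt=-\int F\cdot G_j^-F'\,dx\,dt .
\end{equation}
Given sources $F_1,F_2,F_0$, let $E_1^j,E_2^j,E_0^j$ be the electric parts of $G_j^+F_1$, $G_j^+F_2$, $G_j^-F_0$. Put
\[
I_j(F_1,F_2,F_0)=\int_{\R\times\Omega}\chi_j[E_1^j,E_2^j,\partial_tE_0^j]\,dx\,dt .
\]
The integrand has compact support in time.

\begin{definition}
A connected open set $W$ with $W_0\subset W\subset\wt\Omega$ is \emph{admissible} if $\ve_1=\ve_2$ and $\mu_1=\mu_2$ in $W$, and $\chi_1=\chi_2$ in $W\cap\Omega$.
\end{definition}

\begin{lemma}\label{move}
Let $W$ be admissible. For all sources in $C_c^\infty(\R\times W)$,
\begin{enumerate}
\item[(a)] $G_1^\pm F=G_2^\pm F$ in $\R\times W$;
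\item[(b)] $I_1(F_1,F_2,F_0)=I_2(F_1,F_2,F_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $W=W_0$, and put $U=G_1^+F$. The trace $f=\nu\times E|_{\partial\Omega}$ is supported in $\Gamma$. Let $\wt U$ solve $L_2\wt U=0$ in $\R\times\Omega$ with boundary value $f$, and vanish for $t\ll0$. The linear admittance maps agree, so $\wt U$ and $U$ have the same tangential traces on $\Gamma$. Hence the field equal to $\wt U$ in $\Omega$ and to $U$ in $W_0$ solves the problem defining $G_2^+F$. This proves (a) for $G^+$, and time reversal gives it for $G^-$. Consequently the three waves in $I_j$ have the same boundary values on $\partial\Omega$ for $j=1,2$, and (b) follows from \eqref{id}.

For a general $W$ we use the following property.

\smallskip
\noindent(UC) \emph{Suppose that $L_1R=0$ in $\R\times W$, that $\|R(t)\|_{L^2(W)}$ grows at most polynomially, and that $R$ vanishes for $t\ll0$ or for $t\gg0$. If $R=0$ in $\R\times W_0$, then $R=0$ in $\R\times W$.}
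\smallskip

By time reversal we may assume that $R=0$ for $t\ll0$. For $s>0$ its Laplace transform $(E,H)$ satisfies
\[
\curl H=s\ve_1E,\qquad\curl E=-s\mu_1H,\qquad\dv(\ve_1E)=\dv(\mu_1H)=0 .
\]
Let $g_{\ve_1}$ and $g_{\mu_1}$ be the metrics defined in \eqref{metric} below. These equations express the Hodge Laplacians $\Delta_{g_{\ve_1}}E$ and $\Delta_{g_{\mu_1}}H$ through derivatives of $(E,H)$ of order at most one. So $(E,H)$ is smooth, and the Carleman estimates for the two Laplacians, taken with a common weight, give unique continuation from open sets; see \cite{EY}. Since $W$ is connected, $(E,H)=0$ in $W$ for all $s>0$. This proves (UC).

If $F$ is supported in $W_0$, then (UC) applied to $G_1^\pm F-G_2^\pm F$ shows that this difference vanishes in $W$. By \eqref{dual}, for $F$ supported in $W$ the difference vanishes in $W_0$. A second application of (UC) gives (a).

By (a), the integrands of $I_1$ and $I_2$ agree over $W\cap\Omega$. We may therefore replace $\Omega$ by $K=\Omega\setminus W$ in $I_1-I_2$. Fix $F_1$ and $F_2$. By \eqref{dual},
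\[
I_1-I_2=\int F_0\cdot R\,dx\,dt,\qquad R=G_1^+S_1-G_2^+S_2,\qquad S_j=\big(1_K\,\partial_t\chi_j[E_1^j,E_2^j,\cdot\,],\,0\big).
\]
The sources $S_j$ vanish over $W$, so $L_1R=0$ there. By (UC), if $I_1=I_2$ for all $F_0$ supported in $W_0$, then $I_1=I_2$ for all $F_0$ supported in $W$. The same argument applies to $F_1$ when $F_2$ and $F_0$ are fixed. In that case one uses $G_j^-$ and $S_j=(1_K\chi_j[\,\cdot\,,E_2^j,\partial_tE_0^j],0)$. It applies to $F_2$ by symmetry. Enlarging the three supports one after another proves (b).
\end{proof}

\section{Plane Waves in a Birefringent Medium}\label{s3}
We associate with $\ve$, and likewise with $\mu$, the Riemannian metric
\begin{equation}\label{metric}
g_\ve^{-1}=\frac{\ve}{\det\ve},\qquad |\xi|_\ve^2=\xi\cdot g_\ve^{-1}\xi .
\end{equation}
This metric determines $\ve$, and \eqref{push} is its push-forward by $\Psi$.

Fix a point $x$. A plane wave $e^{\ii(\xi\cdot x-pt)}v$, $v=(e,h)$, solves the equation with frozen coefficients if and only if $M(\xi)v=pAv$. The next lemma is classical.

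\begin{lemma}\label{fresnel}
For $\xi\ne0$ the eigenvalues of $A^{-1}M(\xi)$ are $0,0,\pm p_+,\pm p_-$, where $p_+\ge p_->0$ and
\begin{equation}\label{prod}
p_+^2p_-^2=|\xi|_\ve^2\,|\xi|_\mu^2 .
\end{equation}
At a birefringent point, $p_+>p_-$ for $\xi$ in an open dense set.
\end{lemma}

\begin{proof}
The statement is invariant under \eqref{push} with $\Psi$ linear, so we may take $\ve=I$. Let $S=\mu^{-1}$ and $|\xi|=1$. The kernel of $M(\xi)$ is spanned by $(\xi,0)$ and $(0,\xi)$. For $p\ne0$, eliminating $h$ gives $p^2e=-\xi\times S(\xi\times e)$. Equivalently, $e\perp\xi$, and $\xi\times e$ is an eigenvector with eigenvalue $p^2$ of the compression $S_\xi$ of $S$ to $\xi^\perp$. Thus $p_\pm^2$ are the eigenvalues of $S_\xi$, and their product is $\xi\cdot(\operatorname{adj}S)\xi=|\xi|^2_\mu$.

The discriminant $(p_+^2-p_-^2)^2$ is a polynomial in $\xi$. If $S$ is not scalar, it is nonzero at an eigenvector of $S$ for the middle eigenvalue.
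\end{proof}

We call $(x,\xi)$ \emph{regular} if $p_+>p_-$ there. Near a regular covector the fast and slow Hamiltonians $p_\pm$ are smooth and homogeneous of degree one in $\xi$. The real eigenvectors $v_\pm=(e_\pm,h_\pm)$, normalized by $Av_\pm\cdot v_\pm=1$, can be chosen to be smooth. The group velocities $V_\pm=\partial_\xi p_\pm$ satisfy
\begin{equation}\label{group}
\eta\cdot V_\pm=M(\eta)v_\pm\cdot v_\pm\quad(\eta\in\R^3),\qquad \xi\cdot V_\pm=p_\pm .
\end{equation}
In particular they are bounded.

The following lemma shows that the interaction used below detects every nonzero susceptibility.

\begin{lemma}\label{deff}
Let $x$ be a biaxial point and let $\chi$ be a symmetric trilinear form. If $\chi[e_+,e_+,e_-]=0$ for all $\xi$ in a nonempty open set of regular covectors at $x$, then $\chi=0$.
\end{lemma}

\begin{proof}
We may take $\ve=I$ and $S=\operatorname{diag}(s_1,s_2,s_3)$ with distinct $s_i$. By the preceding proof, $e_+$ and $e_-$ are orthogonal eigenvectors of $S_\xi$. Hence $e_-$ is orthogonal to both $u=e_+$ and $Su$.

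Shrink the open set so that it misses the coordinate planes. Since $u\perp\xi$, the vector $u$ is then not an eigenvector of $S$. Therefore $e_-$ is parallel to $u\times Su\neq0$, and $\xi$ is parallel to $u\times(u\times Su)$. So the continuous map $[\xi]\mapsto[u]$ between projective planes is injective on this set, and it is open by invariance of domain. It follows that the polynomial $\chi[u,u,u\times Su]$ vanishes identically.

For the cubic $P(u)=\chi[u,u,u]$ this says that $XP=0$, where
\[
X=\alpha_1u_2u_3\partial_1+\alpha_2u_3u_1\partial_2+\alpha_3u_1u_2\partial_3,
\]
and $\alpha_1=s_3-s_2$, $\alpha_2=s_1-s_3$, $\alpha_3=s_2-s_1$ are nonzero. The operator $X$ reverses the parity in each variable, so it annihilates each parity component of $P$. These components are a multiple of $u_1u_2u_3$, a polynomial $u_1(au_1^2+bu_2^2+cu_3^2)$, and two more of the latter type with the indices permuted. Now
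\begin{align*}
X(u_1u_2u_3)&=\alpha_1u_2^2u_3^2+\alpha_2u_3^2u_1^2+\alpha_3u_1^2u_2^2,\\
X\big(u_1(au_1^2+bu_2^2+cu_3^2)\big)&=u_2u_3\big((3a\alpha_1+2b\alpha_2+2c\alpha_3)u_1^2+b\alpha_1u_2^2+c\alpha_1u_3^2\big).
\end{align*}
The first polynomial is nonzero, and the second vanishes only if $a=b=c=0$. Hence $P=0$.
\end{proof}

\section{Gaussian Beam Solutions}\label{s4}
A family of functions or numbers depending on $\lambda\ge1$ is called \emph{negligible} if it is $O(\lambda^{-N})$ for every $N$, together with all its derivatives in $(t,x)$. We write $\pi(x,\xi)=x$.

\subsection{Eikonal and transport equations}
We recall the usual construction for a simple characteristic \cite{Ra}. Let $p$ be $p_+$ or $p_-$, with eigenvector $v$ and group velocity $V$. Let $(x(t),\xi(t))$, for $t$ in a compact interval, be a trajectory of the Hamilton flow of $p$ that consists of regular covectors.

\begin{lemma}\label{beam}
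There is a family $u_\lambda=e^{\ii\lambda\Phi}a_\lambda$, with $a_\lambda\sim\sum_{k\ge0}\lambda^{-k}a_k$ supported in an arbitrarily thin tube around $x=x(t)$, such that $Lu_\lambda$ is negligible. On the support, $\operatorname{Im}\Phi\ge c|x-x(t)|^2$ with $c>0$. On the curve $x=x(t)$,
\[
\Phi=0,\qquad (\partial_t\Phi,\nabla\Phi)=(-p,\xi(t)),\qquad a_0=\alpha(t)v,\qquad\alpha(t)\neq0 .
\]
\end{lemma}

\begin{proof}
We work with formal power series in $y=x-x(t)$. The eikonal equation $\partial_t\Phi+p(x,\nabla\Phi)=0$ has a solution
\[
\Phi=\xi(t)\cdot y+\tfrac12Q(t)y\cdot y+\cdots,\qquad Q=ZY^{-1}.
\]
Here $(Y,Z)$ solves the linearized Hamilton system with initial value $(I,\ii I)$. The matrix $Y$ stays invertible, $Q$ is symmetric and $\operatorname{Im}Q>0$. The higher coefficients of $\Phi$ solve linear ordinary differential equations.

Put $\ell=M(\nabla\Phi)-p(x,\nabla\Phi)A$. The amplitudes must satisfy
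\[
\ell a_0=0,\qquad \ii\,\ell a_{k+1}+La_k=0\quad(k\ge0).
\]
The matrix $\ell$ is symmetric, and its kernel is spanned by $v=v(x,\nabla\Phi)$. So $a_0=\alpha v$, and the equation for $a_{k+1}$ is solvable exactly when $v\cdot La_k=0$. By \eqref{group},
\[
v\cdot L(\alpha v)=(\partial_t+V\cdot\nabla)\alpha+\tfrac12(\dv V)\alpha,\qquad V=V(x,\nabla\Phi).
\]
For $k=0$ the solvability condition is therefore a transport equation. Its solution with initial value one equals $(\det Y)^{-1/2}$ on the curve. For $k\geq1$, the preceding equation determines $a_k$ up to a multiple of $v$. That multiple solves the same transport equation with a source, and we give it zero initial value.

Finally, realize all the series by Borel's lemma and cut off the amplitude. The errors vanish to infinite order at $y=0$ or are $O(\lambda^{-\infty})$. Since $|y|^{2N}e^{-c\lambda|y|^2}=O(\lambda^{-N})$, they are negligible.
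\end{proof}

\subsection{Launching the beams and estimating the remainder}\label{launch}
Let $W$ be admissible. Let $B\subset W$ be an open ball with center $y_0$, and let $x_0\in\partial B\cap\wt\Omega$ be a birefringent point of the first medium. The linear coefficients of the two media agree to infinite order at $x_0$. Superscripts $j=1,2$ indicate the medium, and $\phi_t^{j,\pm}$ is the Hamilton flow of $p^j_\pm$. Put $r(x)=|x-y_0|$.

Choose a regular covector $z_0=(x_0,\xi_0)$ with $\xi_0$ close to $n=\nabla r(x_0)$. By \eqref{group},
\[
n\cdot V_\pm(z_0)\ge p_\pm(z_0)-C|\xi_0-n|>0 .
\]
So there is a neighborhood $\mathcal N$ of $z_0$, as small as we like, in which all covectors are regular for both media and
\begin{equation}\label{mono}
V^j_\pm\cdot\nabla r\ge c_0>0,\qquad j=1,2 .
\end{equation}
The trajectories through $z_0$ lie over $B$ for small $t<0$, and there they are the same for both media. Fix a small $t_0>0$ and define, near $z_0$,
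\[
\Theta_\pm=\phi^{2,\pm}_{t_0}\circ\phi^{1,\pm}_{-t_0}.
\]
Then $\Theta_\pm(z_0)=z_0$. Choose a product of balls $\mathcal O=N\times\Xi$ centered at $z_0$ so small that, for all $z\in\mathcal O$, the trajectories $\phi^{1,\pm}_tz$ and $\phi^{2,\pm}_t\Theta_\pm z$
\begin{itemize}
\item stay in $\mathcal N$ for $|t|\le2t_0$, and
\item lie over $B$, and hence coincide, for $-2t_0\le t\le-t_0$.
\end{itemize}
The Hamiltonians are homogeneous of degree one. Therefore $\Theta_\pm$ is homogeneous in $\xi$, and
\begin{equation}\label{can}
\Theta_\pm^*(\xi\cdot dx)=\xi\cdot dx,\qquad p^2_\pm\circ\Theta_\pm=p^1_\pm .
\end{equation}

Fix $z\in\mathcal O$ and a sign. Let $u^1_\lambda$ and $u^2_\lambda$ be the beams of Lemma \ref{beam} along these two trajectories, for $|t|\le2t_0$. Their Taylor series agree up to a time slightly after $-t_0$. We may therefore take them equal, and supported over $B$, for $t\le-t_0$.

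Let $\theta$ be smooth, with $\theta=0$ near $(-\infty,-2t_0]$ and $\theta=1$ near $[-t_0,\infty)$. Put
\[
F_\lambda=\theta'(t)A_1u^1_\lambda\in C_c^\infty(\R\times B).
\]
For both media, $L_j(\theta u^j_\lambda)-F_\lambda=\theta L_ju^j_\lambda$ is negligible. By \eqref{lin},
\begin{equation}\label{rem}
G_j^+F_\lambda=\theta u^j_\lambda+\text{negligible}\qquad\text{for }t\le2t_0,\quad j=1,2 .
\end{equation}
Thus one source launches a beam in each medium.

We record a first consequence. Suppose that $z=(x,\xi)$ and $x\in W$. By Lemma \ref{move}(a), $u_\lambda^1(0,x)-u_\lambda^2(0,x)$ is negligible, whereas $u_\lambda^1(0,x)$ has a nonzero limit. So the second beam is also centered at $x$ at time zero:
\begin{equation}\label{known}
\pi\Theta_\pm(x,\xi)=x\qquad\text{if }(x,\xi)\in\mathcal O,\ x\in W .
\end{equation}

\subsection{Interaction of three beams}\label{inter}
Fix $z=(x,\xi)\in\mathcal O$ with $x\in\Omega$. In this subsection $p_\pm$, $V_\pm$ and $e_\pm$ refer to the first medium at the point $x$. Put $\kappa=p_-(\xi)/p_+(\xi)\in(0,1)$. For small $\eta\in\R^3$ let
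\[
\xi_1=\xi+\frac{\eta}{1+\kappa},\qquad \xi_3=\xi-\frac{\eta}{1-\kappa},
\]
so that
\begin{equation}\label{res1}
(1+\kappa)\xi_1-2\xi+(1-\kappa)\xi_3=0 .
\end{equation}
Let $\Sigma_z$ be the set of small $\eta$ for which
\begin{equation}\label{res2}
-(1+\kappa)p_+(\xi_1)+2p_-(\xi)+(1-\kappa)p_+(\xi_3)=0 .
\end{equation}
The left side vanishes at $\eta=0$, and its gradient there is $-2V_+(\xi)\ne0$. Hence $\Sigma_z$ is a smooth surface through $0$ with tangent plane $V_+(\xi)^\perp$.

For $\eta\in\Sigma_z$ we choose three sources of the form constructed above:
\begin{itemize}
\item $F_1$ launches the fast beam for $(x,\xi_1)$ with parameter $(1+\kappa)\lambda$;
\item $F_2$ is the complex conjugate of the source that launches the slow beam for $(x,\xi)$ with parameter $2\lambda$;
\item $F_0=-\mathcal RF_3$, where $F_3$ launches the fast beam for $(x,\xi_3)$ with parameter $(1-\kappa)\lambda$.
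\end{itemize}
By \eqref{dual}, $G_j^-F_0=\mathcal RG_j^+F_3$. So the backward solution is a fast beam that travels toward $B$.

Let $x_n^j(t)$, $n=1,2,3$, be the centers in medium $j$ of the three launched beams, before time reversal. Thus $x_n^1(0)=x$, and
\[
x_1^2(0)=\pi\Theta_+(x,\xi_1),\qquad x_2^2(0)=\pi\Theta_-(x,\xi),\qquad x^2_3(0)=\pi\Theta_+(x,\xi_3).
\]

\begin{proposition}\label{three}
With these sources, as $\lambda\to\infty$,
\begin{equation}\label{asym}
I_1=\frac{C}{\lambda}\,\chi_1(x)[e_+(\xi_1),e_-(\xi),e_+(\xi_3)]+O(\lambda^{-2}),
\end{equation}
where $C\ne0$ depends only on the beams. Moreover, $I_2$ is negligible unless there is a time $t'\in[-2t_0,2t_0]$ such that
\begin{equation}\label{meet}
x_1^2(t')=x_2^2(t')=x_3^2(-t').
\end{equation}
\end{proposition}

\begin{proof}
The two forward solutions vanish for $t\le-2t_0$, and the backward solution vanishes for $t\ge2t_0$. Hence only the interval $|t|\le2t_0$ contributes to $I_j$, and \eqref{rem} applies to all three waves there. Up to a negligible term,
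\[
I_j=\lambda\int_{-2t_0}^{2t_0}\!\int_\Omega e^{\ii\lambda \varphi^j}m^j_\lambda\,dx'\,dt .
\]
Here $m_\lambda^j$ has an asymptotic expansion in nonnegative powers of $\lambda^{-1}$, and
\[
\varphi^j(t,x')=(1+\kappa)\Phi^j_1(t,x')-2\overline{\Phi^j_2(t,x')}+(1-\kappa)\Phi_3^j(-t,x').
\]
On the support of $m^j_\lambda$ we have
\begin{equation}\label{im}
\operatorname{Im}\varphi^j\ge c\big(|x'-x_1^j(t)|^2+|x'-x_2^j(t)|^2+|x'-x^j_3(-t)|^2\big).
\end{equation}
If \eqref{meet} has no solution, then $\operatorname{Im}\varphi^2$ has a positive lower bound, and $I_2$ is negligible.

In the first medium, \eqref{mono} gives $|r(x_1^1(t))-r(x_3^1(-t))|\ge2c_0|t|$. Together with \eqref{im} this yields
\[
\operatorname{Im}\varphi^1\ge c'(t^2+|x'-x|^2).
\]
So only a neighborhood of $(0,x)$ contributes, and the Hessian of $\varphi^1$ at that point has positive definite imaginary part. At $(0,x)$ we have $\varphi^1=0$, and $d\varphi^1=0$ by \eqref{res1} and \eqref{res2}. The leading term of $m^1_\lambda$ there is
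\[
\ii(1-\kappa)p_+(\xi_3)\,\alpha_1(0)\overline{\alpha_2(0)}\alpha_3(0)\;\chi_1(x)[e_+(\xi_1),e_-(\xi),e_+(\xi_3)],
\]
where $\alpha_n$ are the nonzero scalar amplitudes from Lemma \ref{beam}. Stationary phase in four variables \cite[Theorem 7.7.5]{Ho} contributes a nonzero multiple of $\lambda^{-2}$. This proves \eqref{asym}.
\end{proof}

\section{Determination of the Medium}\label{s5}
\subsection{Proof of Theorem \ref{thm1}}
Let $W$ be the union of all admissible sets. It is itself admissible, and we must show that $W=\wt\Omega$.

Suppose not. Then $W$ has a boundary point in $\wt\Omega$. Take $y_0\in W$ closer to this point than to $\partial\wt\Omega$, and let $B$ be the largest open ball centered at $y_0$ that is contained in $W$. There is a point $x_0\in\partial B\cap\wt\Omega$ that is not in $W$. It belongs to $\Omega\cup\Gamma$, so the first medium is birefringent there, and Section \ref{s4} applies. We shall show that the media agree near $x_0$.

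\medskip
\noindent\emph{Step 1: $\Theta_+$ and $\Theta_-$ come from one map of the base.}
We claim that
\begin{equation}\label{claim}
\pi\Theta_+=\pi\Theta_-\qquad\text{and}\qquad\partial_\xi(\pi\Theta_+)=0\qquad\text{on }\mathcal O .
\end{equation}
Over $W_0$ this follows from \eqref{known}. By the Material Assumption and Lemma \ref{deff}, the covectors at which $\chi_1[e_+,e_+,e_-]\ne0$ are dense in the part of $\mathcal O$ over $\Omega$. By continuity it suffices to prove \eqref{claim} at such a covector $z=(x,\xi)$.

For small $\eta\in\Sigma_z$ the coefficient in \eqref{asym} is nonzero. By Lemma \ref{move}(b), $I_2=I_1$ is not negligible. So \eqref{meet} holds at some time $t'=t'(\eta)$.

By \eqref{mono}, the function $t\mapsto r(x_1^2(t))-r(x_3^2(-t))$ has derivative at least $2c_0$. It vanishes at $t'$, and its value at $t=0$ is $O(|\eta|)$. Therefore $t'=O(|\eta|)$. In particular $t'(0)=0$, and \eqref{meet} with $\eta=0$ gives $\pi\Theta_+z=\pi\Theta_-z$.

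Write $\Theta_+z=(\wt x,\wt\xi)$, $\wt V=V^2_+(\wt x,\wt\xi)$ and $J=\partial_\xi(\pi\Theta_+)(z)$. Taylor expansion of the equation $x_1^2(t')=x_3^2(-t')$ gives
\begin{equation}\label{taylor}
\Big(\frac1{1+\kappa}+\frac1{1-\kappa}\Big)J\eta+2t'\wt V=O(|\eta|^2).
\end{equation}
The first identity in \eqref{can}, evaluated on a vertical vector, says that $\wt\xi\cdot J\eta=0$. On the other hand, $\wt\xi\cdot\wt V=p_+^2(\wt x,\wt\xi)>0$, where the superscript indicates the second medium. Pairing \eqref{taylor} with $\wt\xi$ gives $t'=O(|\eta|^2)$. Then \eqref{taylor} gives $J\eta=O(|\eta|^2)$ for $\eta\in\Sigma_z$.

Hence $J$ vanishes on the tangent plane $V_+(\xi)^\perp$. By homogeneity also $J\xi=0$. Since $\xi\cdot V_+(\xi)>0$, the vector $\xi$ is transversal to this plane. Thus $J=0$, and \eqref{claim} is proved.

\medskip
\noindent\emph{Step 2: the linear coefficients.}
By \eqref{claim}, there is a smooth map $\Psi$ on $N$ such that $\Theta_\pm(x,\xi)=(\Psi(x),\wt\xi_\pm)$. By \eqref{can}, $\Psi'(x)^T\wt\xi_\pm=\xi$ for all $\xi\in\Xi$. So $\Psi'(x)$ is invertible, and $\wt\xi_+=\wt\xi_-=\Psi'(x)^{-T}\xi$. By \eqref{known}, $\Psi$ is the identity on $N\cap B$. In particular $\Psi(x_0)=x_0$ and $\Psi'(x_0)=I$.

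The second identity in \eqref{can}, for both signs, and \eqref{prod} now give
\begin{equation}\label{quartic}
|\xi|_{\ve_1(x)}^2\,|\xi|_{\mu_1(x)}^2=\big|\Psi'(x)^{-T}\xi\big|^2_{\ve_2(\Psi(x))}\,\big|\Psi'(x)^{-T}\xi\big|^2_{\mu_2(\Psi(x))} .
\end{equation}
This holds for $\xi\in\Xi$, hence for all $\xi$, as both sides are polynomials. A positive definite quadratic form is irreducible over $\R$. So at each $x$ the two factors on the right are proportional to the two factors on the left, in some order.

At $x_0$ the $\ve_2$ factor equals the $\ve_1$ factor, which is not proportional to the $\mu_1$ factor. By continuity, after shrinking the ball $N$, the $\ve_2$ factor is nowhere proportional to the $\mu_1$ factor. Therefore $\Psi$ is conformal from $g_{\ve_1}$ to $g_{\ve_2}$, and also from $g_{\mu_1}$ to $g_{\mu_2}$.

By hypothesis, one of these two pairs consists of a single metric $g$. In dimension three, a local conformal transformation of $g$ on a connected open set is determined by its $2$-jet at one point \cite[Chapters I and IV]{Ko}. Since $\Psi$ is the identity on $N\cap B$, it is the identity on $N$. Cancelling the common factor in \eqref{quartic} shows that the other two metrics agree as well. Hence $\ve_1=\ve_2$ and $\mu_1=\mu_2$ in $N$.

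\medskip
\noindent\emph{Step 3: the susceptibility.}
Repeat the construction of Subsection \ref{launch} with smaller $\mathcal N$, $t_0$ and $\mathcal O'=N'\times\Xi'$, so that all beams are supported over $N$. The beams can now be taken to be the same in both media. Thus \eqref{asym} holds also for $I_2$, with $\chi_2$ in place of $\chi_1$ and with the same constant $C$. Taking $\eta=0$ and using $I_1=I_2$, we obtain
\[
(\chi_1-\chi_2)(x)[e_+(\xi),e_+(\xi),e_-(\xi)]=0,\qquad x\in N'\cap\Omega,\quad\xi\in\Xi'.
\]
By Lemma \ref{deff}, $\chi_1=\chi_2$ at the biaxial points of $N'\cap\Omega$. These are dense, so $\chi_1=\chi_2$ in $N'\cap\Omega$.

It follows that $W\cup N'$ is admissible. This contradicts $x_0\notin W$, and proves Theorem \ref{thm1}. \qed

\subsection{Proof of Theorem \ref{thm2}}
We use the following result.

\begin{theorem}[\cite{OAI}]\label{cald}
Let $g_1,g_2$ be smooth Riemannian metrics on a compact connected manifold $X$ with boundary, $\dim X\ge3$, and let $\Gamma\subset\partial X$ be nonempty and open. Suppose that, for every $\psi\in C_c^\infty(\Gamma)$, the harmonic extensions of $\psi$ for the two metrics have the same Dirichlet energy. Then $g_1=\Psi^*g_2$ for a diffeomorphism $\Psi$ of $X$ that is the identity on $\Gamma$.
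\end{theorem}

We first show that $\Lambda$ determines these energies for $g_\ve$. Let $\psi\in C_c^\infty(\Gamma)$, and let $u$ solve $\dv(\ve\nabla u)=0$ in $\Omega$ with $u|_{\partial\Omega}=\psi$. By \eqref{metric}, $u$ is the $g_\ve$-harmonic extension of $\psi$, and its energy is $\int_\Omega\ve\nabla u\cdot\nabla u\,dx$. The tangential field $\nu\times\nabla u$ depends only on $\psi$.

Apply the linear admittance map to $f=\beta(t)\,\nu\times\nabla u$, where $\beta\in C_c^\infty(0,\infty)$ is nonnegative and not identically zero. Take the Laplace transform at $s>0$, which converges by \eqref{lin}, and divide by the transform of $\beta$. We obtain fields with
\[
\curl H_s=s\ve E_s,\qquad\curl E_s=-s\mu H_s,\qquad\nu\times E_s=\nu\times\nabla u .
\]
Integration by parts gives
\[
q(s):=\int_\Omega\big(\ve E_s\cdot E_s+s^{-2}\mu^{-1}\curl E_s\cdot\curl E_s\big)\,dx=\frac1s\int_\Gamma(\nu\times H_s)\cdot E_s\,dS .
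\]
So $q(s)$ is determined by $\Lambda$. It is the minimum of the volume integral over all fields in $H(\curl)$ with the given tangential trace. Testing with $\nabla u$ gives $q(s)\le\int_\Omega\ve\nabla u\cdot\nabla u\,dx$.

Along any sequence $s\to0$, a subsequence of $E_s$ therefore converges weakly in $H(\curl)$ to a curl-free field $E_*$ with the same tangential trace. The extension of $E_*-\nabla u$ by zero is curl-free in $\R^3$, so it is a gradient. Since $\partial\Omega$ is connected, so is $\R^3\setminus\overline\Omega$, and the potential can be taken to vanish there. Thus $E_*-\nabla u\in\nabla H_0^1(\Omega)$. By lower semicontinuity and Dirichlet's principle,
\[
\lim_{s\to0}q(s)=\int_\Omega\ve\nabla u\cdot\nabla u\,dx .
\]

Theorem \ref{cald} now gives a diffeomorphism $\Psi$ of $\overline\Omega$ with $\Psi|_\Gamma=\mathrm{id}$ and $g_{\ve_1}=\Psi^*g_{\ve_2}$. It preserves orientation, because it fixes $\Gamma$ and $\Omega$ is connected. Hence $\ve_2=\Psi_*\ve_1$.

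The isometry $\Psi$ maps the inward normal geodesic of $g_{\ve_1}$ from a point of $\Gamma$ to that of $g_{\ve_2}$ from the same point. The two metrics agree to infinite order on $\Gamma$, so these geodesics have the same Taylor series. Therefore $\Psi-\mathrm{id}$ vanishes to infinite order on $\Gamma$.

Transform the second medium by $\Psi^{-1}$. The new medium has the same admittance map, its permittivity is $\ve_1$, and its permeability agrees with $\mu_1$ to infinite order on $\Gamma$. By Theorem \ref{thm1}, its permeability is $\mu_1$ and its susceptibility is $\chi_1$. This proves Theorem \ref{thm2}. \qed

\section{Conclusion and Future Work}\label{s6}
The first two linearizations of the admittance map on one boundary patch determine a generic birefringent medium, with no condition on its rays. The mechanism is the backward phase matching \eqref{res1}--\eqref{res2}, which turns the identity of second order linearization into a pointwise test.

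Several cases are not covered. We assume that the linear coefficients are known to infinite order on $\Gamma$. We use measurements for all times, because property (UC) is global in time. Media that are uniaxial on an open set are excluded, since Lemma \ref{deff} fails for them: the cube of the field component along the optic axis does not contribute to $\chi[e_+,e_+,e_-]$. Finally, the proof needs $\chi\neq0$ on a dense set, so it does not settle the corresponding problem for linear birefringent media.

\end{document}
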